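\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cactus}{Cactus}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ver}{V_{3,n}}

\title[Cactus varieties of cubic forms]{A short proof of a dimension
bound for cactus varieties of cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By differentiating an explicit family of cubics at one point, we prove the
lower bound of Bernardi, Jelisiejew, Macias Marques and Ranestad for the
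dimension of cactus varieties of cubic forms. For odd lengths the same
computation improves the bound by one. We also correct the statement for
length $2n+2$.
\end{abstract}

\maketitle

\section*{Introduction}

A finite algebra produces cubic forms: one cubes a linear form with
coefficients in the algebra and applies a linear functional to the
coefficients of the result. In this paper we use this construction to write
down a family of cubics of small cactus rank, and we estimate its dimension by
listing monomials in a tangent space.

\begin{definition}
Let $\Ver\subset\PP^N$, with $N=\binom{n+3}{3}-1$, be the variety of cubes of
linear forms in $n+1$ variables. A cubic form has \emph{cactus rank} at most
$r$ if it lies in the linear span of a finite subscheme of $\Ver$ of length at
most $r$. The \emph{cactus variety} $\Cactus_r(\Ver)\subseteq\PP^N$ is the
closure of the set of such forms. Allowing only reduced subschemes gives the
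\emph{secant variety} $\sigma_r(\Ver)\subseteq\Cactus_r(\Ver)$.
\end{definition}

Since points may be added to a subscheme, asking for length exactly $r$ gives
the same varieties. We prove the following.

\begin{theorem}[Corollary~\ref{final}]\label{main}
Assume that $n\ge 8$. For $18\le r\le 2n+1$ one has
\[
\dim\Cactus_r(\Ver)\ge
\begin{cases}
(rn+r-1)+\frac{r(r-2)(r-16)}{48}-1 &\text{for $r$ even},\\[2pt]
(rn+r-1)+\frac{(r-1)(r-3)(r-17)}{48}-1 &\text{for $r$ odd},
\end{cases}
\]
while $\Cactus_{2n+2}(\Ver)=\PP^N$. Moreover,
$\sigma_r(\Ver)\subsetneq\Cactus_r(\Ver)$ for all $18\le r\le 2n+2$.
\end{theorem}

This is the main result of \cite[Theorem 2]{BJMR}, with two changes. First,
for odd $r$ the last summand there is $-2$, so the bound above is stronger by
one. Second, the inequality is stated there for $r=2n+2$ as well. In that case
it is false, because its right-hand side is $N+n$ (Remark~\ref{endpoint}). We
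replace it by the exact answer, which is due to \cite{BR} and which our
argument also proves.

\medskip

The proof in \cite{BJMR} uses Macaulay's correspondence, symmetric
decompositions of Hilbert functions and exotic summands to parametrize two
families of cubics. They come from local Gorenstein schemes with Hilbert
functions $(1,m-1,m-1,1)$ and $(1,m-1,m-1,1,1)$. Each parametrization is then
shown to be generically injective, through a study of singular cubic
hypersurfaces in the first case and of singular hyperplane sections in the
second. This also determines the exact dimensions of the two families, which
the theorem does not require and which we do not reprove.

We keep the first family of \cite{BJMR}, written as
\begin{equation}\label{family}
F=G(u_0,\ldots,u_{m-1})+u_0\,(u_0v_0+u_1v_1+\cdots+u_{m-1}v_{m-1}),
\end{equation}
where $G$ is a cubic form in $m$ variables and the $u_i,v_i$ are linear forms.
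For odd length we add one cube. A lower bound for the dimension needs only the
rank of the differential at a single point, and we give one point that serves
for both parities. Thus the structure theory, the second family and both
injectivity arguments can be omitted.

The tools are known. The algebra that we attach to \eqref{family} is, for
general $G$, the apolar algebra of a cubic, as in \cite{BR} and \cite{BJMR};
here it is given by its multiplication table. Lemma~\ref{span} is the easy
direction of the description of cactus rank by multiplication tensors, for
which see \cite{JJ} and \cite[Section 4]{BJR}. Estimating a dimension by
differentiating a parametrization is the method of \cite{T} for secant
varieties. The contribution of this paper is the computation in
Proposition~\ref{dimension}.

\medskip

Section~\ref{prelim} recalls two standard lemmas, with proofs. In
Section~\ref{ranksection} we bound the cactus rank of the forms
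\eqref{family}, and in Section~\ref{dimsection} we compute the differential
and deduce Theorem~\ref{main}. No result of the cited papers is used in the
proofs.

\subsection{Notations}
As in \cite{BJMR}, the ground field $K$ is algebraically closed and
$\operatorname{char}K\ne2,3$. We write $S=K[x_0,\ldots,x_n]$ and denote by
$S_d$ the space of forms of degree $d$, so that $\PP^N=\PP(S_3)$. As $6$ is
invertible in $K$, ordinary and divided powers give the same variety $\Ver$.

\section{Preliminaries}\label{prelim}

The first lemma bounds a cactus rank from above, and the second bounds a
dimension from below.

\begin{lemma}\label{span}
Let $A$ be a finite-dimensional commutative $K$-algebra and let
$L=a_0x_0+\cdots+a_nx_n$, where $a_j\in A$ and some $a_j$ is a unit. Let
$\lambda\colon A\to K$ be a linear map. Then the form $\lambda(L^3)\in S_3$,
obtained by applying $\lambda$ to each coefficient of $L^3$, has cactus rank
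at most $\dim_KA$.
\end{lemma}

\begin{proof}
Since some $a_j$ is a unit, $[L^3]$ defines a morphism $\Spec A\to\Ver$. The
coordinate ring of its scheme-theoretic image $Z$ is a subalgebra of $A$, so
$Z$ has length at most $\dim_KA$. Let $h\colon S_3\to K$ be the equation of a
hyperplane containing $Z$. Extending $h$ by $A$-linearity, we have $h(L^3)=0$
in $A$, and therefore $h(\lambda(L^3))=\lambda(h(L^3))=0$. So $\lambda(L^3)$
lies in the span of $Z$.
\end{proof}

\begin{lemma}\label{differential}
Let $\Phi\colon K^a\to K^b$ be a polynomial map and let $Y$ be the closure of
its image. Then $\dim Y\ge\rank d_p\Phi$ for every $p\in K^a$.
\end{lemma}

\begin{proof}
The points $q$ with $\rank d_q\Phi\ge\rank d_p\Phi$ form a nonempty open
subset of $K^a$, and so do the points mapped to smooth points of $Y$. For $q$
in both subsets, the image of $d_q\Phi$ lies in the tangent space
$T_{\Phi(q)}Y$, which has dimension $\dim Y$.
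\end{proof}

\section{A family of cubics and its cactus rank}\label{ranksection}

We now apply Lemma~\ref{span} to the forms \eqref{family}. No generality or
linear independence is assumed.

\begin{proposition}\label{cactusrank}
Let $G$ be a cubic form in $m$ variables and let $u_i,v_i\in S_1$ for
$0\le i<m$, with $u_0\ne0$. Then the form $F$ in \eqref{family} has cactus
rank at most $2m$.
\end{proposition}

\begin{proof}
In this proof $i,j,k$ run from $1$ to $m-1$. The terms of
$G(u_0,\ldots,u_{m-1})$ that contain $u_0$ can be moved to the second summand
of \eqref{family} by changing $v_0,\ldots,v_{m-1}$. So we may write
\[
F=\sum_{i,j,k}c_{ijk}u_iu_ju_k+u_0\sum_iu_iv_i+u_0^2v_0,
\]
with $c_{ijk}\in K$ symmetric in $i,j,k$. Consider the $2m$-dimensional space
\[
A=\langle1\rangle\oplus\langle e_1,\ldots,e_{m-1}\rangle
  \oplus\langle f_1,\ldots,f_{m-1}\rangle\oplus\langle w\rangle,
\]
with summands in degrees $0,1,2,3$. Give it the commutative multiplication
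with unit $1$ in which
\[
e_ie_j=\sum_kc_{ijk}f_k,\qquad e_if_j=\delta_{ij}w,
\]
and all products of degree greater than $3$ vanish. By degree, associativity
has to be checked only on $e_i,e_j,e_k$, where it reads
$(e_ie_j)e_k=c_{ijk}w=e_i(e_je_k)$.

Put $L=u_0+L_1+L_2+L_3$, where
\[
L_1=\sum_ie_iu_i,\qquad L_2=\frac16\sum_if_iv_i,\qquad L_3=\frac13\,wv_0.
\]
Since $u_0\ne0$, the coefficient in $L$ of some variable is a nonzero scalar
plus a nilpotent element, hence a unit. The part of $L^3$ with coefficients in
$\langle w\rangle$ is
\[
L_1^3+6u_0L_1L_2+3u_0^2L_3=wF.
\]
We conclude by Lemma~\ref{span}, taking for $\lambda$ the coefficient of $w$.
\end{proof}

\section{On the dimension of the cactus varieties}\label{dimsection}

In this section we differentiate \eqref{family}, after adding a cube when the
length is odd.

\begin{proposition}\label{dimension}
Let $r=2m+\varepsilon$, where $5\le m\le n$ and $\varepsilon\in\{0,1\}$. Then
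\[
\dim\Cactus_r(\Ver)\ge(rn+r-1)+\frac{m(m-1)(m-8)}{6}-1.
\]
\end{proposition}

\begin{proof}
Let $R=K[x_0,\ldots,x_{m-1}]\subset S$, and define
$\Phi\colon R_3\times (S_1)^m\times (S_1)^m\times S_1\to S_3$ by
\[
\Phi(G,u,v,z)=G(u_0,\ldots,u_{m-1})+u_0\sum_{i=0}^{m-1}u_iv_i+\varepsilon z^3.
\]
Adding a cube raises the cactus rank by at most one. So, by
Proposition~\ref{cactusrank}, $\Phi$ maps the dense subset $\{u_0\ne0\}$, and
hence its whole domain, into the affine cone over $\Cactus_r(\Ver)$. By
Lemma~\ref{differential}, for every point $p$,
\begin{equation}\label{cone}
\dim\Cactus_r(\Ver)\ge\rank d_p\Phi-1.
\end{equation}

Let $p$ be the point
\begin{gather*}
G=x_0x_2x_3+x_1x_2x_4+x_2^3+x_3^3+\cdots+x_{m-1}^3,\\
u=(x_0,\ldots,x_{m-1}),\qquad v=(0,x_n,0,\ldots,0),\qquad z=x_n.
\end{gather*}
The differential at $p$ is
\[
d_p\Phi(\dot G,\dot u,\dot v,\dot z)=\dot G+\sum_{i=0}^{m-1}q_i\dot u_i
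  +x_0\sum_{i=0}^{m-1}x_i\dot v_i+3\varepsilon x_n^2\dot z,
\]
where $q_i=\partial(G+x_0x_1x_n)/\partial x_i$. Explicitly,
\[
q_0=x_2x_3+x_1x_n,\qquad q_1=x_2x_4+x_0x_n,
\]
and $q_i\equiv3x_i^2$ modulo $(x_0,x_1)$ for $2\le i<m$. The image of
$d_p\Phi$ therefore contains the following cubics. Components of a tangent
vector that are not shown are zero, and row (d) is present only if
$\varepsilon=1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cllll}
\toprule
 & \text{tangent vector} & \text{image} & \text{range} & \text{number}\\
\midrule
\text{(a)} & \dot G\text{ a monomial of }R_3 & \dot G & & \binom{m+2}{3}\\
\text{(b)} & \dot v_i=x_j & x_0x_ix_j & 0\le i<m\le j\le n & m(n+1-m)\\
\text{(c)} & \dot u_0=x_i,\ \dot G=-x_2x_3x_i & x_1x_ix_n & 1\le i<m & m-1\\
\text{(d)} & \dot z=x_i/3 & x_ix_n^2 & 0\le i\le n & \varepsilon(n+1)\\
\text{(e)} & \dot u_i=x_j & q_ix_j & 0\le i<m\le j\le n & m(n+1-m)\\
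\bottomrule
\end{array}
\]

We claim that these cubics are linearly independent. Rows (a)--(d) consist of
pairwise distinct monomials: their degrees in the variables $x_m,\ldots,x_n$
are $0$, $1$, $1$ and at least $2$, respectively, and $x_0$ divides the
monomials in (b) but none in (c). Now consider the linear map on $S_3$ that
sets $x_0=x_1=0$ and keeps only the terms of degree exactly one in
$x_m,\ldots,x_n$. It kills rows (a)--(d), and it sends row (e) to
\[
x_2x_3x_j,\qquad x_2x_4x_j,\qquad 3x_i^2x_j\qquad(2\le i<m\le j\le n).
\]
These are nonzero multiples of pairwise distinct monomials, which proves the
claim.

Summing the last column, we obtain
\begin{align*}
\rank d_p\Phi&\ge\binom{m+2}{3}+2m(n+1-m)+m-1+\varepsilon(n+1)\\
&=r(n+1)+\frac{m(m-1)(m-8)}{6}-1,
\end{align*}
and \eqref{cone} gives the result.
\end{proof}

It remains to express the bound in terms of $r$ and to compare it with the
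dimension of the secant variety.

\begin{corollary}\label{final}
Let $n\ge8$ and $18\le r\le2n+2$. If $r\le2n+1$, then the inequality of
Theorem~\ref{main} holds, and if $r=2n+2$, then $\Cactus_r(\Ver)=\PP^N$. In
both cases $\dim\sigma_r(\Ver)<\dim\Cactus_r(\Ver)$.
\end{corollary}

\begin{proof}
The cone over $\sigma_r(\Ver)$ is the closure of the image of the map
$(S_1)^r\to S_3$, $(l_1,\ldots,l_r)\mapsto l_1^3+\cdots+l_r^3$. Hence
$\dim\sigma_r(\Ver)\le rn+r-1$.

If $r\le2n+1$, then $m=\lfloor r/2\rfloor$ satisfies $9\le m\le n$, and
\[
\frac{m(m-1)(m-8)}{6}=\frac{2m(2m-2)(2m-16)}{48}\ge12.
\]
Since $2m=r$ for even $r$ and $2m=r-1$ for odd $r$,
Proposition~\ref{dimension} gives the stated bound, and this bound is larger
than $rn+r-1$.

If $r=2n+2$, apply Proposition~\ref{cactusrank} with $m=n+1$, $u_i=x_i$ and
$v_i=0$. It shows that every cubic has cactus rank at most $r$, so
$\Cactus_r(\Ver)=\PP^N$. Finally,
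\begin{equation}\label{gap}
N-(rn+r-1)=\frac{(n+1)(n^2-7n-6)}{6},
\end{equation}
which is positive for $n\ge8$.
\end{proof}

\begin{remark}\label{endpoint}
The inequality of Theorem~\ref{main} cannot be extended to $r=2n+2$. By
\eqref{gap}, its right-hand side would be
\[
(rn+r-1)+\frac{(n+1)n(n-7)}{6}-1=N+n.
\]
For instance, when $n=8$ and $r=18$ it would give dimension at least $172$ for
a subvariety of $\PP^{164}$.
\end{remark}

We close with a question. For $r=2n+1$ the bound of Theorem~\ref{main} equals
$N-\binom{n-2}{2}+2$, which is less than $N$. A positive answer in this case
would therefore show that a general cubic has cactus rank exactly $2n+2$.

\begin{question}
Is the inequality of Theorem~\ref{main} an equality for all
$18\le r\le2n+1$?
\end{question}

\end{document}
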